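# Selfish Routing Under Variable Demand: The Exact Price of Anarchy, and Why It Is Usually Small

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Price of Anarchy (PoA) of non-atomic routing is $4/3$ for affine latencies and $2.151$ for quartic ones, well above the values observed on real roads. The instances attaining these bounds are tuned to one level of demand. We determine how inefficient a single network can be across many levels, with no assumption on its topology or its routes. First, for polynomial latencies of degree $p$, we characterize up to arbitrarily small error all the equilibrium cost curves that a network can produce as demand grows. For Bureau of Public Roads (BPR) latencies $a_ex^p+b_e$, this also characterizes all PoA curves. Second, we give an exact formula for the worst-case geometric mean of the PoA under every random demand whose logarithm has a log-concave density. The formula returns the classical bound for a fixed demand. As the demand spreads out, it tends to $\kappa/(\mathrm e\ln\kappa)$, where $\kappa=(p+1)^{1/p}$. This constant is $2/(\mathrm e\ln2)\approx1.061$ for affine latencies and about $1.367$ for quartic ones. Third, for log-uniform demand we find a sharp threshold on the width of the range: below it a Pigou network is the worst case, and above it no series-parallel network is. Finally, in $\theta$-free-flow games with BPR latencies, the inefficiency accumulated over all demands is at most $(1-\ln\kappa)\ln(1+\theta)$, and this is tight.

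## 1. Introduction

A road network is built once and then used under very different conditions. The same streets are nearly empty at night, busy at noon and saturated in the morning peak. Anyone who asks how much a city loses because drivers choose their own routes is asking about a whole range of traffic volumes.

The classical answer concerns one volume. The Price of Anarchy (Koutsoupias and Papadimitriou 1999) is the ratio of the total travel time at equilibrium to the smallest possible total travel time. Its worst-case value is $4/3$ for affine latencies and about $2.151$ for quartic ones, and it is attained by Pigou's two-link network (Roughgarden and Tardos 2002, Roughgarden 2003). Studies of real cities report much smaller values (Youn et al. 2008, Monnot et al. 2017).

Benita et al. (2020) explained part of this gap through the routes that commuters consider. In their $\theta$-free-flow games, the routes open to a commuter have uncongested travel times within a factor $1+\theta$ of each other. For the value $\theta=1$ suggested by their Singapore data, the quartic bound drops to $1.699$, and it starts to depend on the topology.

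Pigou's network is artificial in a second way. It is at its worst only when the demand is exactly the one that equalizes the two links. At half that demand, the affine version loses nothing. Larger networks show several such spikes as demand grows (O'Hare et al. 2016), and one might fear that a suitable network has a spike at every demand. The known convergence of the PoA to $1$ in light and heavy traffic does not exclude this, because the range in between can be arbitrarily wide.

*This leads to our question:* how inefficient can one network be over a whole range of demands? We answer it exactly.

### 1.1 Our Contribution

We multiply all demands of a congestion game by a factor $\mu$ and study the curve $\mu\mapsto\mathsf{PoA}(\mu)$. The latencies come from a class $\mathcal C_p$ that contains all polynomials of degree at most $p$ with non-negative coefficients. Let $\kappa:=(p+1)^{1/p}$.

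Theorem 1 identifies the curves that can occur. The equilibrium costs of any game are encoded by a function of one variable that obeys one convexity and one concavity condition. This function bounds the PoA at every demand, with equality for BPR latencies. Conversely, every function obeying the two conditions is a limit of functions of single-commodity BPR networks. Worst-case questions about variable demand thus become questions about functions of one variable.

Theorem 2, our main result, solves such a question. Let the demand be a random variable $M$ whose value the players know. We bound the geometric mean of $\mathsf{PoA}(M)$ by an explicit integral. The bound is exact whenever $\ln M$ has a log-concave density, which covers the log-normal, log-uniform, uniform, gamma, Weibull and Pareto laws. Theorem 3 shows that, for widely spread demand, the worst case tends to
$$\rho:=\frac{\kappa}{\mathrm e\ln\kappa}.$$
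For affine latencies, the guaranteed loss falls from $33\%$ to about $6\%$. The same limit holds for the ratio of expected costs under log-normal demand (Proposition 1).

Theorem 4 treats the case in which $\ln M$ is uniform on $[0,\ln R]$. There is an explicit threshold $R_p$ such that a Pigou network is the worst case for $R\le R_p$, while series-parallel networks are strictly better than general ones for $R>R_p$. Topology therefore matters even when the routes are unrestricted.

Theorem 5 returns to free-flow games with BPR latencies. It shows that $\int_0^\infty\ln\mathsf{PoA}(\mu)\,d\mu/\mu\le(1-\ln\kappa)\ln(1+\theta)$ for networks of any size, with the best possible constant. Table 1 gives numerical values.

**Table 1.** Worst-case PoA for a fixed demand, and its worst-case geometric mean for demand log-uniform on $[1,R]$. The last column is an upper bound for BPR latencies. All other entries are tight, up to rounding. Notes: a: Roughgarden and Tardos (2002), Roughgarden (2003); b: Bilò and Vinci (2020), Benita et al. (2020).

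| $p$ | Fixed$^a$ | $R=10$ | $R=100$ | $R\to\infty$ | $R_p$ | $\theta=1$, fixed$^b$ | $\theta=1$, $R=10$ |
|---|---|---|---|---|---|---|---|
| 1 | 1.333 | 1.140 | 1.100 | 1.061 | 6.56 | 1.207 | 1.097 |
| 2 | 1.626 | 1.254 | 1.206 | 1.160 | 3.71 | 1.385 | 1.146 |
| 3 | 1.896 | 1.363 | 1.313 | 1.264 | 2.81 | 1.548 | 1.176 |
| 4 | 2.151 | 1.469 | 1.417 | 1.367 | 2.37 | 1.699 | 1.198 |

### 1.2 Related Work

*Generic demands:* The closest earlier result is due to Friedman (2004). From the bicriteria bound of Roughgarden and Tardos (2002), he deduced that, at most demands in an interval, the PoA is at most logarithmic in the growth of the equilibrium cost across the interval. See Roughgarden (2021) for this style of analysis. The idea of comparing costs at different demands and then averaging comes from there. Friedman's bound holds for arbitrary latencies, but it depends on the instance and does not identify the worst case.

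*The PoA as a function of the demand:* For a fixed network with polynomial latencies, the PoA tends to $1$ in light and heavy traffic (Colini-Baldeschi et al. 2020, Wu et al. 2021). The local shape of the curve is studied by O'Hare et al. (2016), Cominetti et al. (2024a,b), Wang et al. (2026) and D'Ambrosio (2026). Several ingredients of Theorem 1(i) are known:

- For BPR latencies, an optimum is a rescaled equilibrium for a larger demand (Roughgarden and Tardos 2002 in the affine case, O'Hare et al. 2016).
- The equilibrium cost is the derivative of the optimal potential (Cominetti et al. 2024a).
- The equilibrium cost grows at most like the $p$-th power of the demand (Englert et al. 2010, Takalloo and Kwon 2020).

To our knowledge, neither the converse in Theorem 1(ii) nor any tight bound on an average of the curve was known.

*Stochastic demand:* Wang et al. (2014) and Correa et al. (2019) consider players who do not observe the whole realized demand. Their guarantees match or exceed the deterministic ones. Our players know the demand, as commuters know the time of day.

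*Topology and techniques:* Series-parallel networks are known to exclude Braess's paradox (Milchtaich 2006). Our lower bounds nest a generalization of the network of Braess (1968). Related constructions serve other purposes in Roughgarden (2006) and Klimm and Warode (2022). Our optimization under a monotonicity constraint resembles the ironing of Myerson (1981), and its tightness uses the classical sign-change argument for monotone likelihood ratios (Karlin 1968).

## 2. Model and Definitions

Fix a real number $p\ge1$ and set
$$\kappa:=(p+1)^{1/p},\qquad h:=\ln\kappa,\qquad q:=\frac p{p+1},\qquad \rho:=\frac{\mathrm e^{h-1}}{h}.$$
Since $p/(p+1)<\ln(p+1)<p$, we have $0<1-h<q$ and $\rho>1$.

**Non-atomic Congestion Games.** A game $\mathsf{CG}$ has a finite set $E$ of resources with latencies $\ell_e$, and finitely many types of players. Type $i$ has a share $r_i>0$, with $\sum_ir_i=1$, and a set of strategies $\Sigma_i\subseteq2^E\setminus\{\emptyset\}$. At *demand* $\mu>0$, the amount $\mu r_i$ is distributed over $\Sigma_i$. The resulting load vectors $k=(k_e)_{e\in E}$ form the set $\mu X$, where $X$ is a fixed polytope. A strategy $S$ costs $\sum_{e\in S}\ell_e(k_e)$, and the total latency is $\sum_ek_e\ell_e(k_e)$.

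**Classes of Games.** In a *single-commodity network* there is one type, whose strategies are all the source–sink paths of a directed graph. The network is *series-parallel* if it is built from single edges by series and parallel composition. A *Pigou network* has two parallel links with latencies $x^p$ and $c^p$, for a constant $c>0$. Following Benita et al. (2020), a game is *$\theta$-free-flow* if $\sum_{e\in S}\ell_e(0)\le(1+\theta)\sum_{e\in S'}\ell_e(0)$ for all $i$ and all $S,S'\in\Sigma_i$.

**Latency Functions.** The class $\mathcal C_p$ consists of the functions $\ell(x)=\varphi(x^p)$ with $\varphi:[0,\infty)\to[0,\infty)$ continuous, non-decreasing and concave. *BPR latencies* are those of the form $ax^p+b$ with $a,b\ge0$. All games below have latencies in $\mathcal C_p$ and a positive optimal total latency.

**Equilibria and Their Quality.** At a Wardrop equilibrium, every strategy in use is a cheapest one for its type. Equilibria are exactly the minimizers in
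$$\Phi(\mu):=\min_{k\in\mu X}\ \sum_{e\in E}\int_0^{k_e}\ell_e(t)\,dt\tag{1}$$
(Beckmann et al. 1956), and they all have the same total latency $\mathsf{EQ}(\mu)$. We call $\Phi$ the *potential curve* of the game. Let $\mathsf{OPT}(\mu)$ be the minimum total latency, and let $\mathsf{PoA}(\mu):=\mathsf{EQ}(\mu)/\mathsf{OPT}(\mu)$.

**Random Demand.** For a random variable $M>0$, define
$$\mathsf{PoA}_p(M):=\sup_{\mathsf{CG}}\ \exp\big(\mathbb E\ln\mathsf{PoA}(M)\big).$$
The game may depend on the law of $M$, but not on its realization. The quantity inside the supremum is both the geometric mean of the PoA and the ratio of the geometric means of the two costs. Other averages are discussed in Section 4.2.

**Admissible Curves.** A function $\Phi:(0,\infty)\to(0,\infty)$ is *admissible* if it is convex and $\Phi(\mu)=\mu\,\psi(\mu^p)$ for a concave function $\psi$. Such a function is differentiable by Lemma 1 below, and we set
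$$\lambda:=\Phi',\qquad Y(\mu):=\mu\lambda(\mu)-\Phi(\mu),\qquad w:=\frac Y\lambda,\qquad P_\Phi(\mu):=\frac{\kappa\mu\,\lambda(\mu)}{\Phi(\kappa\mu)}.\tag{2}$$
The tangent to $\Phi$ at $\mu$ meets the horizontal axis at $w(\mu)$.

**Example 1.** For the Pigou network with $p=c=1$ we have $\mathsf{EQ}(\mu)=\mu\min\{\mu,1\}$. The optimum is $\mu^2$ for $\mu\le1/2$ and $\mu-1/4$ afterwards. Hence $\mathsf{PoA}(1/2)=1$, $\mathsf{PoA}(1)=4/3$ and $\mathsf{PoA}(2)=8/7$. For a general Pigou network, $\lambda(\mu)=\min\{\mu,c\}^p$, $Y(\mu)=q\min\{\mu,c\}^{p+1}$ and $w(\mu)=q\min\{\mu,c\}$.

## 3. Price of Anarchy Under Variable Demand

The argument has three steps. We first discard the network, by showing that the PoA is at most $P_\Phi$ and that only admissibility constrains $\Phi$. We then describe $\Phi$ by the demands $t(z)$ at which the non-decreasing function $w$ crosses each level $z$. The logarithm of $P_\Phi$ turns out to be an integral over levels, in which the contribution of level $z$ depends on $\Phi$ only through $t(z)$. Finally, we maximize each level separately.

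For $0<z<t\le\infty$, let
$$K(\mu;z,t):=\frac{\mathbf 1\{t<\kappa\mu\}}{\kappa\mu-z}-\frac{\mathbf 1\{\mu\le t<\kappa\mu\}}{t-z},\qquad D(z,t):=\mathbb E\,K(M;z,t),\tag{3}$$
where a term with a vanishing indicator is zero. In particular, $D(z,\infty)=0$. Our bound is
$$\Gamma_p(M):=\int_0^\infty\ \sup_{z/q\le t\le\infty}D(z,t)\ dz.\tag{4}$$
The integrand is measurable because $D$ is continuous in $z$ and right-continuous in $t$.

**Lemma 1.** *An admissible curve $\Phi$ is continuously differentiable, and $\lambda$, $Y$ and $w$ are locally Lipschitz. Moreover:*

*(a) $0\le Y\le p\Phi$, the function $Y$ is non-decreasing, $Y(\mu)/\mu^{p+1}$ is non-increasing, and $(\Phi(\mu)/\mu)'=Y(\mu)/\mu^2$.*

*(b) $\Phi=\lambda\cdot(\mu-w)$, $0\le w\le q\mu$, and $(\ln\lambda)'=w'/(\mu-w)$ almost everywhere. In particular, $w$ is non-decreasing.*

*(c) $\Phi(\mu)/\mu^{p+1}$ and $\lambda(\mu)/\mu^p$ are non-increasing, and $1\le P_\Phi\le p+1$.*

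*Proof.* Write $y=\mu^p$. Since $\psi$ is concave and positive on $(0,\infty)$, its one-sided derivatives satisfy $0\le y\psi'(y)\le\psi(y)$. The one-sided derivatives of $\Phi$ are $\psi(y)+py\psi'(y)$. Convexity of $\Phi$ and concavity of $\psi$ order them in opposite ways, so they coincide. Thus $\Phi$ is differentiable, and continuously so by convexity.

We have $Y=p\mu^{p+1}\psi'(y)$. For $\mu<\nu$, convexity gives $Y(\nu)-Y(\mu)\ge\mu(\lambda(\nu)-\lambda(\mu))\ge0$. This proves (a). The two monotonicity properties in (a) make $Y$ locally Lipschitz, and hence also $\lambda=(\Phi+Y)/\mu$ and $w$.

For (b), the inequality $Y\le p\Phi$ is equivalent to $w\le q\mu$. The formula for $(\ln\lambda)'$ follows by differentiating $\Phi=\lambda\cdot(\mu-w)$.

For (c), note that $\Phi/\mu^{p+1}=\psi(y)/y$ and $\lambda/\mu^p=(\Phi+Y)/\mu^{p+1}$. Finally,
$$P_\Phi(\mu)=\frac{\psi(y)+py\psi'(y)}{\psi((p+1)y)},$$
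which lies in $[1,p+1]$ because $\psi$ is concave and non-decreasing. ∎

**Remark 1.** If admissible curves $\Phi_j$ converge pointwise to an admissible curve $\Phi$, then the curves and their derivatives converge locally uniformly (Rockafellar 1970, Theorems 10.8 and 25.7). By Lemma 1(c) and bounded convergence, $\mathbb E\ln P_{\Phi_j}(M)\to\mathbb E\ln P_\Phi(M)$ for every $M$.

### 3.1 The Main Theorems

**Theorem 1.** *(i) The potential curve $\Phi$ of every game is admissible, and*
$$\mathsf{EQ}(\mu)=\mu\lambda(\mu),\qquad\mathsf{OPT}(\mu)\ge\Phi(\kappa\mu)/\kappa.$$
*Hence $\mathsf{PoA}\le P_\Phi$. Equality holds for BPR latencies.*

*(ii) For every admissible $\Phi$, there are acyclic single-commodity networks with BPR latencies whose potential curves converge to $\Phi$ and whose PoA curves converge to $P_\Phi$, locally uniformly on $(0,\infty)$.*

*Proof.* The objective in (1) is convex, and so is the set $\{(\mu,k):k\in\mu X\}$. Hence $\Phi$ is convex. Writing $\ell_e(x)=\varphi_e(x^p)$, we have
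$$\frac{\Phi(\mu)}\mu=\min_{x\in X}\ \sum_ex_e\int_0^1\varphi_e(t^px_e^p\mu^p)\,dt.$$
This is a minimum of concave functions of $\mu^p$. It is positive because the optimal total latency is positive. So $\Phi$ is admissible.

Let $\mu x$ be an equilibrium load vector. The function $\nu\mapsto\sum_e\int_0^{\nu x_e}\ell_e$ lies above $\Phi$ and touches it at $\mu$. The two derivatives agree there, so $\lambda(\mu)=\sum_ex_e\ell_e(\mu x_e)=\mathsf{EQ}(\mu)/\mu$.

Since $\int_0^1(\kappa t)^p\,dt=1$, Jensen's inequality gives
$$\int_0^1\varphi_e(t^px_e^p\kappa^p\mu^p)\,dt\le\varphi_e(x_e^p\mu^p)=\ell_e(\mu x_e)$$
for every $x\in X$, with equality if $\varphi_e$ is affine. Multiplying by $x_e$, summing over $e$ and minimizing over $X$ yields $\Phi(\kappa\mu)/(\kappa\mu)\le\mathsf{OPT}(\mu)/\mu$, with equality for BPR latencies.

The networks of part (ii) are built in Appendix A.1. ∎

**Theorem 2.** *For every random demand $M$, we have $\mathsf{PoA}_p(M)\le\exp\Gamma_p(M)$. If $\ln M$ has a log-concave density, then*
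$$\mathsf{PoA}_p(M)=\exp\Gamma_p(M),$$
*and this value is approached by acyclic single-commodity networks with BPR latencies.*

*Proof.* Let $\Phi$ be admissible. For $z>0$, define its *crossing demand* $t(z):=\sup\{\mu:w(\mu)\le z\}$. By Lemma 1(b), $t(z)\in[z/q,\infty]$, and $w(\mu)>z$ if and only if $\mu>t(z)$. The same lemma gives
$$\ln P_\Phi(\mu)=\ln\frac{\kappa\mu}{\kappa\mu-w(\kappa\mu)}-\ln\frac{\lambda(\kappa\mu)}{\lambda(\mu)}.$$
The first term equals
$$\int_0^{w(\kappa\mu)}\frac{dz}{\kappa\mu-z}=\int_0^\infty\frac{\mathbf 1\{t(z)<\kappa\mu\}}{\kappa\mu-z}\,dz.$$
For the second term, we substitute $z=w(\nu)$ and use that $t(w(\nu))=\nu$ whenever $w'(\nu)>0$. The term equals
$$\int_\mu^{\kappa\mu}\frac{w'(\nu)}{\nu-w(\nu)}\,d\nu=\int_{w(\mu)}^{w(\kappa\mu)}\frac{dz}{t(z)-z}=\int_0^\infty\frac{\mathbf 1\{\mu\le t(z)<\kappa\mu\}}{t(z)-z}\,dz.$$
Both terms lie in $[0,\ln(p+1)]$ by Lemma 1. We may therefore take expectations and exchange the integrals, which gives
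$$\mathbb E\ln P_\Phi(M)=\int_0^\infty D(z,t(z))\,dz\le\Gamma_p(M).\tag{5}$$
The upper bound follows from Theorem 1(i). Tightness is proved in Appendix A.2. ∎

The next theorem describes widely spread demands. If $\ln M$ has density $f$, let $\bar f(u):=\frac1h\int_{u-h}^uf$ be its moving average, and let $\mathrm{KL}(f\|\bar f):=\int f\ln(f/\bar f)$ be the relative entropy.

**Theorem 3.** *For every $M$ we have $\mathsf{PoA}_p(M)\ge\rho$, even if the supremum is restricted to parallel links with BPR latencies. If $\ln M$ has a density $f$, then*
$$\mathsf{PoA}_p(M)\le\rho\,\exp\mathrm{KL}(f\|\bar f).$$
*In particular, if $\ln M$ is normal with variance $\sigma^2$, then $\rho\le\mathsf{PoA}_p(M)\le\rho\exp(h^2/(6\sigma^2))$.*

*Proof.* Let $s(u):=Y(\mathrm e^u)/\Phi(\mathrm e^u)\in[0,p]$. This is the derivative of $\ln(\Phi(\mathrm e^u)/\mathrm e^u)$, so
$$\ln P_\Phi(\mathrm e^u)=\ln(1+s(u))-\int_u^{u+h}s.$$
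It follows that $\mathbb E\ln P_\Phi(M)=\int\big(f\ln(1+s)-h\bar fs\big)$. Applying $\ln y\le y-1$ with $y=(1+s)h\bar f/f$ gives
$$f\ln(1+s)-h\bar fs\le f\ln\frac f{h\bar f}+h\bar f-f.$$
The right-hand side integrates to $\mathrm{KL}(f\|\bar f)-\ln h+h-1=\mathrm{KL}(f\|\bar f)+\ln\rho$.

If $f$ is normal, then $\mathrm{KL}(f\|f(\cdot-v))=v^2/(2\sigma^2)$. Convexity of the relative entropy gives $\mathrm{KL}(f\|\bar f)\le\frac1h\int_0^hv^2/(2\sigma^2)\,dv=h^2/(6\sigma^2)$.

The lower bound is proved in Appendix A.3. ∎

### 3.2 Log-Uniform Demand

For $R>1$, let $\ln M_R$ be uniform on $[0,\ln R]$. Rescaling the latencies shows that the range $[a,Ra]$ gives the same value for every $a>0$. Let $z_0$ be the unique root in $(\kappa(1-h),q\kappa)$ of
$$\rho\,(1-z/\kappa)\,(z/q)^p=1.$$
With $\mathrm{Li}_2(x):=\sum_{j\ge1}x^j/j^2$, define
$$R_p:=\frac{z_0}{\kappa(1-1/\rho)},\qquad c_p:=\mathrm{Li}_2\Big(\frac{z_0}\kappa\Big)-\mathrm{Li}_2\Big(1-\frac1\rho\Big)-\frac p2\ln^2\frac{z_0}q-\ln\rho\,\ln R_p.$$

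**Theorem 4.** *(i) If $R\le R_p$, then $\mathsf{PoA}_p(M_R)$ is attained by a Pigou network.*

*(ii) If $R\ge R_p$, then $\mathsf{PoA}_p(M_R)=\rho\,\exp(c_p/\ln R)$.*

*(iii) If $R>R_p$, then the supremum of $\exp(\mathbb E\ln\mathsf{PoA}(M_R))$ over series-parallel networks is strictly smaller than $\mathsf{PoA}_p(M_R)$.*

The proof, including the existence and uniqueness of $z_0$, is in Appendix A.4. For $p=1,2,3,4$, the constant $c_p$ is approximately $0.1653$, $0.1799$, $0.1744$ and $0.1651$.

### 3.3 Free-Flow Games

For BPR latencies $a_ex^p+b_e$, let $B(\mu):=\frac1\mu\sum_eb_ek_e$, where $k$ is an equilibrium load vector. This is the average free-flow time of the chosen routes. The proof below shows that it does not depend on the choice of equilibrium.

**Theorem 5.** *Let $0\le\theta<\infty$. Every $\theta$-free-flow game with BPR latencies satisfies*
$$\int_0^\infty\ln\mathsf{PoA}(\mu)\,\frac{d\mu}\mu\le(1-h)\ln(1+\theta).$$
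*The bound is tight, even for parallel links.*

*Proof.* At equilibrium, $\Phi=\sum_e\big(b_ek_e+a_ek_e^{p+1}/(p+1)\big)$ and $\mu\lambda=\sum_e(b_ek_e+a_ek_e^{p+1})$. With $A(\mu):=Y(\mu)/(p\mu^{p+1})$, these identities give
$$\Phi/\mu=B+\mu^pA,\qquad\lambda=B+(p+1)\mu^pA.$$
By Lemma 1(a), $A$ is non-increasing and $(\Phi/\mu)'=p\mu^{p-1}A$. Hence $B$ is locally Lipschitz and $B'=-\mu^pA'\ge0$ almost everywhere.

Fix $\mu$, and let $T(\nu):=B(\nu)+(\kappa\mu)^pA(\nu)$ for $\nu\in[\mu,\kappa\mu]$. Then $T(\mu)=\mathsf{EQ}(\mu)/\mu$ and $T(\kappa\mu)=\mathsf{OPT}(\mu)/\mu$. Moreover, $T'(\nu)=B'(\nu)\big(1-(\kappa\mu/\nu)^p\big)$. Therefore
$$\ln\mathsf{PoA}(\mu)=\int_\mu^{\kappa\mu}\Big(\Big(\frac{\kappa\mu}\nu\Big)^p-1\Big)\frac{B'(\nu)}{T(\nu)}\,d\nu,\qquad B(\nu)\le T(\nu)\le\lambda(\nu).\tag{6}$$

Let $b:=\sum_ir_i\min_{S\in\Sigma_i}\sum_{e\in S}b_e$. The free-flow property gives $b\le B\le(1+\theta)b$. If $b=0$, then $B\equiv0$ and $\mathsf{PoA}\equiv1$. Otherwise, we integrate (6) against $d\mu/\mu$. For every $\nu$,
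$$\int_{\nu/\kappa}^\nu\Big(\Big(\frac{\kappa\mu}\nu\Big)^p-1\Big)\frac{d\mu}\mu=\frac{\kappa^p-1}p-h=1-h.$$
Exchanging the two integrals yields
$$(1-h)\int_0^\infty\frac{B'}\lambda\le\int_0^\infty\ln\mathsf{PoA}(\mu)\,\frac{d\mu}\mu\le(1-h)\int_0^\infty\frac{B'}B\le(1-h)\ln(1+\theta).\tag{7}$$
The matching instances are given in Appendix A.5. ∎

## 4. Interpretation and Discussion of the Results

### 4.1 From Fixed to Variable Demand

Let $M\equiv1$. The supremum in (4) is $1/(\kappa-z)$ for $z<q$ and $0$ otherwise. Hence
$$\exp\Gamma_p(M)=\alpha_p:=(1-q/\kappa)^{-1},$$
which is the bound of Roughgarden (2003). Theorem 2 connects this value to $\rho$. A moderate spread already has a large effect. By Theorem 4(ii), no affine network keeps its PoA above $1.15$ while the demand grows by a factor of $8$.

Theorem 5 gives a further restriction. In a $\theta$-free-flow game with BPR latencies, the set of demands with $\mathsf{PoA}\ge1+\varepsilon$ has measure at most $(1-h)\ln(1+\theta)/\ln(1+\varepsilon)$ under $d\mu/\mu$. Also, the geometric mean of $\mathsf{PoA}(M_R)$ is at most $(1+\theta)^{(1-h)/\ln R}$. This is the last column of Table 1.

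### 4.2 Other Ways of Averaging

Since $1\le\mathsf{PoA}\le\alpha_p$, convexity of the exponential gives
$$\mathbb E\,\mathsf{PoA}(M)\le1+(\alpha_p-1)\,\Gamma_p(M)/\ln\alpha_p.$$
For affine latencies and $M=M_R$, the worst arithmetic mean thus lies between $1.061$ and $1.070$ for all large $R$.

The ratio of expected costs gives most weight to heavy traffic, so it is a different criterion. For log-normal demand, Theorem 1 determines it as well, and the same constant appears. The proof is in Appendix A.6.

**Proposition 1.** *Let $\ln M$ be normal with variance $\sigma^2$. The supremum of $\mathbb E\,\mathsf{EQ}(M)/\mathbb E\,\mathsf{OPT}(M)$ over all games equals its supremum over Pigou networks. It lies between $\rho$ and $\rho\exp(h^2/(2\sigma^2))$.*

### 4.3 General vs Series-Parallel Networks

For $R>R_p$, the extremal travel time $\lambda$ in Theorem 4 has four phases. It grows like $\mu^p$, stays flat, grows like $\mu^{1/h-1}$, and then stays flat forever. The second phase is typical of Braess's network, where new traffic can be absorbed at no extra cost by moving drivers off a shortcut. In a series-parallel network, a flat phase never ends (Lemma 3). This causes the separation. The gap closes as $R\to\infty$, because parallel links approach $\rho$.

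### 4.4 What Has to Be Measured

Bounding the PoA of a network does not require a map of it. By Theorem 1, $\mathsf{PoA}(\mu)$ is at most the average travel time $\lambda(\mu)$ divided by the mean of $\lambda$ over $[0,\kappa\mu]$. For BPR latencies with $B>0$, identity (6) also gives
$$\mathsf{PoA}(\mu)\le\big(B(\kappa\mu)/B(\mu)\big)^p.$$
Here $B$ is the population average of the free-flow time that Benita et al. (2020) reconstruct from sensor traces. For example, let $p=4$. If the chosen routes become $2\%$ longer on average when demand rises by half, then the PoA is below $1.083$.

## 5. Concluding Remarks

The classical PoA bounds are attained only at specially chosen demands. We have determined which equilibrium cost curves networks can produce, and how large the PoA can be on average under the standard demand distributions. The answer is well below the classical bound, and it depends on the topology once the demand range passes a sharp threshold.

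Three questions remain open. When $\ln M$ is not log-concave, (4) is only an upper bound, although Theorem 1 still reduces the exact value to a problem about one function. For free-flow games we have the exact total inefficiency, but not the exact average over a given finite range. Finally, we do not know the exact value for series-parallel networks when $R>R_p$.

## Appendix: Omitted Proofs

### A.1 Proof of Theorem 1(ii)

The following operation inserts a flat phase into the travel time of a network.

**Lemma 2.** *Let $H$ be an acyclic single-commodity network with BPR latencies. Let $\mu_0>0$, let $m\ge1$ be an integer, and let $\omega:=1+1/m$. There is a network $H'$ of the same kind with $\Phi_{H'}=\Phi_H$ on $(0,\mu_0]$ and*
$$Y_{H'}(\mu)=\begin{cases}Y_H(\mu)&\text{if }\mu\le\mu_0,\\ Y_H(\mu_0)&\text{if }\mu_0\le\mu\le\omega\mu_0,\\ Y_H(\mu/\omega)&\text{if }\mu\ge\omega\mu_0.\end{cases}\tag{8}$$

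*Proof.* A *block* is a copy of $H$ in which every latency $\ell_e(x)$ is replaced by $\ell_e(mx)/(m+1)$. When a block carries $x$ units at equilibrium, its used paths cost $y:=\lambda_H(mx)/(m+1)$, and none of its paths costs less. Put $x_0:=\mu_0/m$ and $c:=\lambda_H(\mu_0)/(m+1)$.

The network $H'$ has nodes $u_0,\dots,u_m$, and nodes $v_{i,j}$ for $1\le i\le m$ and $0\le j\le m+1$. All nodes $v_{i,0}$ are identified with the source $o$, and all nodes $v_{i,m+1}$ with the sink $d$. It contains:

- a block from $v_{i,j-1}$ to $v_{i,j}$, for all $1\le i\le m$ and $1\le j\le m+1$ with $j\ne i$;
- a block from $u_{i-1}$ to $u_i$, for all $1\le i\le m$;
- edges $v_{i,i-1}\to u_{i-1}$ and $u_i\to v_{i,i}$ of latency $0$, for all $1\le i\le m$;
- edges $v_{i,i-1}\to v_{i,i}$ for all $1\le i\le m$, and an edge $u_m\to d$, of latency $c$.

Give rank $j$ to $u_j$ and $v_{i,j}$. Blocks and edges of the last kind increase the rank. The remaining edges preserve it and lie on paths $v_{j+1,j}\to u_j\to v_{j,j}$. So $H'$ is acyclic.

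Take $0\le\xi\le x$, with $\xi=0$ if $x<x_0$ and $\xi=x$ if $x>x_0$. Send $\xi$ units along $o,u_0,\dots,u_m,d$. Send $x$ units along each row $v_{i,0},\dots,v_{i,m+1}$. Of these, $\xi$ units use the edge $v_{i,i-1}\to v_{i,i}$, and the rest pass through $u_{i-1}$ and $u_i$. Every block then carries $x$ units, which we route at equilibrium inside it. The total demand is $mx+\xi$.

Let $\gamma:=\min\{y,c\}$, and define node labels
$$\pi(u_i)=iy,\qquad\pi(v_{i,j})=jy\ \ (j<i),\qquad\pi(v_{i,j})=(j-1)y+\gamma\ \ (j\ge i).$$
We compare the increase in $\pi$ with the cost of each connection.

- Across a block the increase is $y$, and across $v_{i,i-1}\to u_{i-1}$ it is $0$.
- Across $u_i\to v_{i,i}$ it is $\gamma-y\le0$. This edge is used only if $\xi<x$. Then $x\le x_0$, so $\gamma=y$.
- Across an edge of latency $c$ it is $\gamma\le c$. Such an edge is used only if $\xi>0$. Then $x\ge x_0$, so $\gamma=c$.

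The increase never exceeds the cost, and it equals the cost wherever there is flow. So the flow is an equilibrium, with travel time $\pi(d)=my+\gamma$.

It follows that $\lambda_{H'}=\lambda_H$ up to $\mu_0$, that $\lambda_{H'}$ is constant on $[\mu_0,\omega\mu_0]$, and that
$$\lambda_{H'}(\mu)=\lambda_H(\mu_0)+\big(\lambda_H(\mu/\omega)-\lambda_H(\mu_0)\big)/\omega\qquad\text{for }\mu\ge\omega\mu_0.$$
Since $\Phi(\mu)=\int_0^\mu\lambda$ and $Y'=\mu\lambda'$ almost everywhere, the claim follows. ∎

Now let $\Phi$ be admissible, and fix $0<a<b$ and an integer $m\ge1$. If $Y(a)=0$, then $Y\equiv0$ by Lemma 1(a). In this case $\Phi$ is linear and a single constant link realizes it. Assume therefore that $Y(a)>0$, so that $Y>0$ everywhere.

Let $H_0$ be a single link with latency
$$\frac{Y(a)}{qa^{p+1}}\,x^p+\frac{\Phi(a)-Y(a)/p}a.$$
The constant term is non-negative by Lemma 1(a). We have $\Phi_{H_0}(a)=\Phi(a)$ and $Y_{H_0}(\mu)=Y(a)(\mu/a)^{p+1}$.

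Put $\omega:=1+1/m$ and $\mu_j:=a\omega^j$. If $Y_{H_j}(\mu_j)\le Y(\mu_j)$, let $H_{j+1}:=H_j$. Otherwise, obtain $H_{j+1}$ by applying Lemma 2 to $H_j$ at the demand $\mu_j$. By (8), $Y_{H_j}$ is proportional to $\mu^{p+1}$ on $[\mu_j,\infty)$, and later steps change nothing on $(0,\mu_j]$. Stop when $\mu_j\ge b$, and call the resulting network $H$.

Let $\delta:=(p+1)\ln\omega$. As a function of $\ln\mu$, the function $\ln Y$ has slope in $[0,p+1]$. On $[\mu_j,\mu_{j+1}]$, the slope of $\ln Y_H$ is $p+1$ if $Y_H(\mu_j)\le Y(\mu_j)$, and it is $0$ otherwise. By induction, $|\ln Y_H-\ln Y|\le\delta$ on $[a,b]$. For both curves,
$$\Phi(\mu)/\mu=\Phi(a)/a+\int_a^\mu Y(t)\,t^{-2}\,dt\qquad\text{and}\qquad\mu\lambda=\Phi+Y.$$
Hence $\Phi_H$ and $\lambda_H$ are within a factor $\mathrm e^\delta$ of $\Phi$ and $\lambda$ on $[a,b]$. By Theorem 1(i), the PoA of $H$ is within a factor $\mathrm e^{2\delta}$ of $P_\Phi$ on $[a,b/\kappa]$. Letting $m\to\infty$, $a\to0$ and $b\to\infty$ completes the proof. ∎

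### A.2 Tightness of the Upper Bound in Theorem 2

By Theorem 1(ii) and Remark 1, $\ln\mathsf{PoA}_p(M)=\sup_\Phi\mathbb E\ln P_\Phi(M)$, where $\Phi$ ranges over admissible curves. The same value is approached by the networks in the statement. It remains to show that this supremum is at least $\Gamma_p(M)$. Let $f$ be the log-concave density of $\ln M$, and suppose first that $f>0$ everywhere.

*Step 1: the best crossing demands are ordered.* We have $zD(z,z\tau)=\mathbb E\,K(M/z;1,\tau)$. This is continuous in $\tau\in[1/q,\infty]$, because $M$ has no atoms and $|K(\cdot\,;1,\tau)|\le1/(\tau-1)$. Let $\tau(z)$ be its largest maximizer. We claim that $\tau(z)$ is non-decreasing in $z$.

For $\tau<\tau'$, let $\Delta(y):=K(y;1,\tau)-K(y;1,\tau')$. If $y\le\tau$, then
$$K(y;1,\tau)=\frac1{\max\{\kappa y,\tau\}-1}-\frac1{\tau-1}.$$
This expression is non-positive and non-decreasing in $\tau$, so $\Delta(y)\le0$. If $y>\tau$, then $K(y;1,\tau)=1/(\kappa y-1)$, while $K(y;1,\tau')$ is equal to this value or non-positive. So $\Delta(y)\ge0$.

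The density of $\ln(M/z)$ is $f(u+\ln z)$. For $z<z'$, log-concavity makes the ratio $f(u+\ln z)/f(u+\ln z')$ non-decreasing in $u$. Let $C>0$ be its value at $u=\ln\tau$. The sign pattern of $\Delta$ gives
$$\mathbb E\,\Delta(M/z)\ge C\,\mathbb E\,\Delta(M/z').$$
Suppose that $\tau(z')<\tau(z)$, and take $\tau=\tau(z')$ and $\tau'=\tau(z)$. The right-hand side is positive, because $\tau$ is the largest maximizer at $z'$. The left-hand side is non-positive, because $\tau'$ is a maximizer at $z$. This contradiction proves the claim.

*Step 2: they come from an admissible curve.* Put $t^*(z):=z\tau(z)$ and $w(\mu):=\sup\{z>0:t^*(z)<\mu\}$, with $\sup\emptyset=0$. Then $w$ is non-decreasing and $w(\mu)\le q\mu$.

Moreover, $w(\mu)/\mu$ is non-increasing. Indeed, let $\mu<\mu'$ and $t^*(z')<\mu'$. By Step 1, the level $z=z'\mu/\mu'$ satisfies $t^*(z)\le t^*(z')\mu/\mu'<\mu$. In particular, $w$ is locally Lipschitz. Define
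$$\Phi(\mu):=\exp\int_1^\mu\frac{d\nu}{\nu-w(\nu)}.$$
Then $\lambda=\Phi/(\mu-w)$, so $w$ is the function associated with $\Phi$ in (2). Since $(\ln\lambda)'=w'/(\mu-w)\ge0$, the curve $\Phi$ is convex.

The ratio $s:=Y/\Phi=w/(\mu-w)$ is non-increasing and lies in $[0,p]$. The logarithmic derivative of $\Phi/\mu^{p+1}$ is $(s-p)/\mu\le0$. Writing $\Phi(\mu)=\mu\psi(\mu^p)$, we conclude that $p\psi'(\mu^p)=s\,\Phi/\mu^{p+1}$ is non-increasing. So $\Phi$ is admissible.

The crossing demand of $\Phi$ at level $z$ is the right limit of $t^*$ at $z$. It equals $t^*(z)$ for all but countably many $z$. Thus (5) holds with equality.

*Step 3: densities that vanish somewhere.* Let $\ln M_j$ be $\ln M$ plus an independent centered normal variable of variance $1/j$. Its density is positive and log-concave (Ibragimov 1956), and it converges to $f$ in $L^1$. Since $0\le\ln P_\Phi\le\ln(p+1)$, we have $\mathbb E\ln P_\Phi(M_j)\to\mathbb E\ln P_\Phi(M)$ uniformly in $\Phi$. Each value $D(z,t)$ also converges, and the integrand of (4) is non-negative. By Fatou's lemma,
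$$\sup_\Phi\mathbb E\ln P_\Phi(M)=\lim_j\Gamma_p(M_j)\ge\Gamma_p(M).\qquad∎$$

### A.3 The Lower Bound in Theorem 3

Let $s:=1/h-1\in(0,p)$ and $\beta:=1/s-1/p>0$. For $n\ge1$, take parallel links $j=0,\dots,n^2$ with latencies
$$j/n+(x/C_j)^p,\qquad\text{where } C_j:=\int_{j/n}^{(j+1)/n}b^{\beta-1}\,db.$$
The demand at which the travel time equals $y$ is
$$\sum_jC_j\,(y-j/n)_+^{1/p}\ \longrightarrow\ \int_0^y(y-b)^{1/p}\,b^{\beta-1}\,db=C\,y^{1/s}\qquad(n\to\infty),$$
for a constant $C>0$. These functions of $y$ are continuous and strictly increasing, so their inverses converge to $(\mu/C)^s$. The potential curves therefore converge to a multiple of $\mu^{1+s}$. This curve is admissible and has $P_\Phi\equiv(1+s)\kappa^{-s}=\rho$. Theorem 1(i) and Remark 1 complete the proof. ∎

### A.4 Proof of Theorem 4

Let $L:=\ln R$, and let $W(t)$ be the length of $[\ln t-h,\ln t]\cap[0,L]$. We have $D(z,t)=0$ for $t\ge\kappa R$. For smaller $t$,
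$$L\,D(z,t)=\int_{\max\{\ln t,h\}}^{L+h}\frac{du}{\mathrm e^u-z}-\frac{W(t)}{t-z}.$$
Away from finitely many points, the derivative of this expression in $\ln t$ is
$$\frac{tW(t)-\mathbf 1\{1<t<R\}\,(t-z)}{(t-z)^2}.$$
It vanishes for $t<1$ and is positive for $R<t<\kappa R$. For $1<t<\min\{\kappa,R\}$ it has the sign of $z-t(1-\ln t)$, which is increasing in $t$. For $\kappa<t<R$ it has the sign of $z-(1-h)t$.

Consequently, every maximizer of $D(z,\cdot)$ on $[z/q,\infty]$ is of one of three kinds:

1. $t\in[z/q,\max\{1,z/q\}]$. We denote the value of $zLD(z,t)$ there by $d_1(z)$.
2. $t=z/(1-h)$, which is possible only for $z\in J:=(\kappa(1-h),R(1-h))$. We denote the value by $d_2(z)$.
3. $t\ge\kappa R$, where the value is $0$.

Let $g(z):=-\ln(1-z/\kappa)-p\max\{0,\ln(z/q)\}$. Direct integration gives
$$d_1(z)=\ln\Big(1-\frac z{\kappa R}\Big)+g(z)\quad\text{if }z/q\le\min\{\kappa,R\},\qquad d_2(z)=\ln\Big(1-\frac z{\kappa R}\Big)+\ln\rho.$$

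*Comparing $d_1$ with $d_2$.* The inequality $\ln(1+p)\le p/\sqrt{1+p}$ gives $\kappa(1-h)\ge1-h^2\ge q$. On $[q,q\kappa]$ the function $g$ is strictly decreasing, and $g(q\kappa)=0<\ln\rho$.

At $z=\kappa(1-h)$, and for any $R>\kappa$, the sign analysis shows that $D(z,\cdot)$ strictly decreases on $[z/q,\kappa]$. Comparing its values at the two ends gives $g(\kappa(1-h))>\ln\rho$. Hence $g=\ln\rho$ has exactly one root in $(\kappa(1-h),q\kappa)$, and this root is $z_0$.

If $z\in J$ and $z>q\kappa$, then $D(z,\cdot)$ strictly increases on $[z/q,z/(1-h)]$, so $d_1(z)<d_2(z)$. Altogether, on $J$ the difference $d_2-d_1$ has the sign of $z-z_0$.

*Comparing $d_2$ with $0$.* The function $d_2$ has the sign of $z_1-z$, where $z_1:=\kappa R(1-1/\rho)=z_0R/R_p$. We have $z_1<R(1-h)$, because this is equivalent to $\mathrm e^h<1+(\mathrm e-1)h$ and $0<h<1$.

*Comparing $d_1$ with $0$.* We have
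$$d_1(z)=\int_{-\ln z}^{L-\ln z}K(\mathrm e^u;1,1/q)\,du.$$
The integrand is non-positive for $u\le\ln(1/q)$ and positive afterwards. So $d_1$ is positive on $(0,q]$, strictly decreasing on $[q,qR]$, and non-positive on $[qR,\infty)$. Hence $\{d_1>0\}$ is an interval $(0,z_*)$.

*Part (i).* If $R\le R_p$, then $z_1\le z_0$, so $d_2$ never exceeds $\max\{d_1,0\}$ on $J$. An optimal choice is $t(z)=z/q$ for $z<z_*$ and $t(z)=\infty$ otherwise. By Example 1, these are the crossing demands of the Pigou network with $c=z_*/q$. By (5), this network attains $\Gamma_p(M_R)$.

*Part (ii).* If $R\ge R_p$, then $[z_0,z_1]\subset J$, and in particular $R>\kappa$. Just below $z_0$ we have $d_1>d_2>0$, while $d_1(z_1)\le d_2(z_1)=0$. So $z_0\le z_*\le z_1$. The best value is $d_1$ on $(0,z_0)$, it is $d_2$ on $(z_0,z_1)$, and it is $0$ afterwards. Therefore
$$L\,\Gamma_p(M_R)=\int_0^{z_1}\ln\Big(1-\frac z{\kappa R}\Big)\frac{dz}z+\int_0^{z_0}g(z)\,\frac{dz}z+\ln\rho\,\ln\frac{z_1}{z_0}=c_p+L\ln\rho.$$
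Theorem 2 now gives the formula.

*Part (iii).* We use the following property.

**Lemma 3.** *The travel time of a series-parallel network satisfies, for all $\mu\ge0$, $x>0$ and $N\ge1$,*
$$\lambda(\mu+Nx)-\lambda(\mu)\le N^p\big(\lambda(\mu+x)-\lambda(\mu)\big).\tag{9}$$

*Proof.* For a single edge, (9) follows from the concavity of $\varphi$ and the inequality $(\mu+Nx)^p-\mu^p\le N^p((\mu+x)^p-\mu^p)$. Under series composition the travel times add, so (9) is preserved.

Consider the parallel composition of networks with travel times $\lambda_1$ and $\lambda_2$. Let $(\mu_1,\mu_2)$ be an equilibrium split of $\mu$, so that $\lambda_i(\mu_i)\ge\lambda(\mu)$ for both $i$. There are equilibrium splits $(\mu_i+x_i)_i$ of $\mu+x$ and $(\mu_i+y_i)_i$ of $\mu+Nx$ with $x_i,y_i\ge0$. To obtain them, split the additional demand at equilibrium for the latencies $\lambda_i(\mu_i+\cdot)$.

Since $y_1+y_2=N(x_1+x_2)$, some $i$ has $x_i>0$ and $y_i\le Nx_i$. For this $i$ we have $\lambda_i(\mu_i+x_i)=\lambda(\mu+x)$. By induction,
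$$\lambda(\mu+Nx)\le\lambda_i(\mu_i+Nx_i)\le N^p\lambda_i(\mu_i+x_i)-(N^p-1)\lambda_i(\mu_i)\le N^p\lambda(\mu+x)-(N^p-1)\lambda(\mu).\qquad∎$$

Let $R>R_p$, and suppose that a sequence of series-parallel networks approaches $\mathsf{PoA}_p(M_R)$. Scale their latencies so that $\Phi_j(1)=1$. By Lemma 1, each $\Phi_j(\mu)$ lies between $\mu$ and $\mu^{p+1}$. A subsequence therefore converges locally uniformly (Rockafellar 1970, Theorem 10.9), and its limit $\Phi$ is admissible.

By Remark 1, $\Phi$ satisfies (9) for $\mu>0$ and attains equality in (5). So its crossing demand $t(z)$ maximizes $D(z,\cdot)$ for almost every $z$. The maximizer is unique and equals $z/q$ for $z\in(\kappa(1-h),z_0)$. It is unique and equals $z/(1-h)$ for $z\in(z_0,z_1)$.

It follows that $w\equiv z_0$ on the non-degenerate interval $[z_0/q,z_0/(1-h)]$. By Lemma 1(b), $\lambda$ is constant on this interval. By (9), $\lambda$ is then constant on $[z_0/q,\infty)$, and so is $w$. This gives $t(z)=\infty$ for all $z>z_0$, a contradiction. ∎

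### A.5 Tightness of the Upper Bound in Theorem 5

Let $\theta>0$, let $n\ge2$ and $N\ge1$, and put $b_j:=(1+\theta)^{j/n}$. Take parallel links with latencies $b_j+(x/N^j)^p$ for $0\le j<n$, and one link with constant latency $b_n$. This game is $\theta$-free-flow, and $B$ increases from $1$ to $1+\theta$.

Fix a demand, and let $j\le n$ be the largest index with $b_j\le\lambda$. If $j\le1$, then $\lambda/B\le(1+\theta)^{2/n}$. Otherwise, link $j-1$ carries at least $N^{j-1}(b_1-1)^{1/p}$ units, while the links with smaller index carry at most $nN^{j-2}\theta^{1/p}$ units in total. Put $\delta:=nN^{-1}(\theta/(b_1-1))^{1/p}$. Then $B\ge(1-\delta)b_{j-1}$ and $\lambda\le(1+\theta)^{2/n}b_{j-1}$.

Thus $B/\lambda\ge(1-\delta)(1+\theta)^{-2/n}$ at every demand. The first inequality in (7) gives
$$\int_0^\infty\ln\mathsf{PoA}(\mu)\,\frac{d\mu}\mu\ge(1-\delta)(1+\theta)^{-2/n}(1-h)\ln(1+\theta).$$
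Let $N\to\infty$, and then $n\to\infty$. ∎

### A.6 Proof of Proposition 1

Let $f$ be the normal density of $\ln M$, with mean $u_0$, and let $\alpha>1$. All expectations below are finite by Lemma 1(c). Put $b:=\lim_{\mu\to0}\Phi(\mu)/\mu\ge0$, so that $\Phi(\mu)/\mu=b+\int_0^\mu Y(t)\,t^{-2}\,dt$. Theorem 1(i) and Fubini's theorem give
$$\mathbb E\big[\mathsf{EQ}(M)-\alpha\,\mathsf{OPT}(M)\big]\le(1-\alpha)\,b\,\mathbb EM+\int_0^\infty Y(t)\,\frac{G(\ln t)}{t^2}\,dt,\tag{10}$$
with equality for BPR latencies. Here
$$G(u):=\mathrm e^uf(u)+\int_u^\infty\mathrm e^vf(v)\,dv-\alpha\int_{u-h}^\infty\mathrm e^vf(v)\,dv.$$
We have $G(-\infty)<0$ and $G(\infty)=0$. With $x:=(u-u_0)/\sigma^2$,
$$G'(u)=\mathrm e^uf(u)\Big(\frac\alpha\kappa\,\mathrm e^{hx-h^2/(2\sigma^2)}-x\Big).$$

Take first $\alpha=\rho\exp(h^2/(2\sigma^2))$. Since $x\mathrm e^{-hx}\le1/(\mathrm eh)$, we get $G'\ge0$, and hence $G\le0$. By (10), this proves the upper bound.

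Now let $\alpha>1$ be the supremum of the ratio over Pigou networks. The bracket in $G'$ is convex and tends to $+\infty$ at both ends. So $G$ increases, then possibly decreases, and then increases to $0$. Hence $\{t:G(\ln t)>0\}$ is either empty or an interval $(t_1,t_2)$ with $0<t_1<t_2<\infty$. In the first case, the right-hand side of (10) is non-positive.

In the second case, let $\tilde Y(t):=\min\{Y(t_1)(t/t_1)^{p+1},\,Y(t_2)\}$. By Lemma 1(a), $Y\le\tilde Y$ on $(t_1,t_2)$ and $Y\ge\tilde Y$ elsewhere. Replacing $Y$ by $\tilde Y$ therefore does not decrease the integral in (10). By Example 1, $\tilde Y$ is a non-negative multiple of the function $Y$ of a Pigou network, and such a network has $b=0$. The choice of $\alpha$ makes the resulting integral non-positive. So no game has a ratio above $\alpha$.

Finally, the ratios of the networks in Appendix A.3 tend to $\rho$. This follows from dominated convergence, since Lemma 1(c) bounds their costs by a constant times $\mu+\mu^{p+1}$. ∎
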